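# Bunke's cell formula for equivariant torsion from a triangular determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a compact Lie group. Bunke proved that the reduced equivariant Reidemeister torsion of a finite $G$-CW-complex is the alternating sum of the reduced torsions of its $G$-cells. His proof computes the torsion of a spectral sequence. We observe that the reduced torsion involves only acyclic complexes, so the formula follows from the determinant of a $2\times2$ block triangular matrix. The group may be disconnected, and the coefficients need not be acyclic.

## 1. Introduction

Let $G$ be a compact Lie group, $G^0$ its identity component, and $FG$ its set of elements of finite order. Let $X$ be a finite $G$-CW-complex with $G$-cells $E=G/H_E\times D^{n_E}$.

Let $\mathcal F$ be a $G$-equivariant locally constant sheaf of finite-dimensional complex Hilbert spaces on $X$. Thus $G$ acts continuously on the étalé space of $\mathcal F$ and unitarily on stalks. Write $\mathcal F_E$ for the restriction of $\mathcal F$ to $G/H_E\times\{0\}$.

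Equivariant Reidemeister torsion for finite groups was studied by Lott and Rothenberg [LR] and by Lück [L2]. Bunke [B1] extended it to a conjugation-invariant function
$$\rho(X,\mathcal F):FG\to\mathbb C,$$
which depends on an invariant inner product on $H^*(X,\mathcal F)$. The *reduced torsion* $\hat\rho(X,\mathcal F)$ is its class modulo pullbacks of class functions on $\pi_0(G)$.

**Theorem** (Bunke [B1, Proposition 1.5 and Corollary 4.4]).
$$\hat\rho(X,\mathcal F)=\sum_E(-1)^{n_E}\,\hat\rho(G/H_E,\mathcal F_E).$$

### The known proof

The only earlier proof I know of is Bunke's. The related papers [B2] and [BG] concern the analytic torsion of manifolds. For each finite subgroup $\Gamma\subset G$, the proof in [B1, §4] has three steps.

1. It constructs a filtered $\Gamma$-CW model of $X$ compatible with all skeleta at once.
2. It extends to $\Gamma$-modules the formula of Lück, Schick and Thielmann [LST] for the torsion of a filtered complex. That formula has correction terms from every page of the spectral sequence and from its abutment.
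3. It compares this spectral sequence with a spectral sequence of $G$-modules, to show that the corrections factor through $\Gamma/(\Gamma\cap G^0)$.

One could shorten this by induction, using Milnor's sum formula for complexes with homology [M, Theorem 3.2]. That would still require Milnor's formula and an analysis of its correction term, the torsion of a long exact sequence.

### What is new

We discard the representations of $\Gamma/(\Gamma\cap G^0)$ *before* computing anything. Every remaining isotypic complex is acyclic, so no correction term arises. The proof uses no filtered model, spectral sequence or long exact sequence, and it quotes no sum formula for torsion.

We also prove the passage from finite subgroups to $G$, which rests on an unproved assertion in [B1, §1.5]. As a by-product, §4 removes the analysis from Bunke's vanishing result for abelian orbits.

The tools are classical. Discarding the trivial representation to obtain an acyclic complex goes back to Reidemeister, Franz and de Rham (see the introduction of [M]). Lemma 1 below is the elementary acyclic case of additivity [M, Theorem 3.1], and we prove it directly. The contribution is that these tools suffice for the whole theorem.

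## 2. Definitions

This section recalls the invariant. We take from the literature only that it is well defined, which the statement of the theorem presupposes.

### 2.1. Torsion of a complex

All cochain complexes are bounded complexes of finite-dimensional Hilbert spaces. An acyclic complex $(C,d)$ has a *contraction*, that is, a map $\kappa$ of degree $-1$ with $d\kappa+\kappa d=1$. Its torsion, computed in orthonormal bases, is
$$\tau(C)=\log\bigl|\det(d+\kappa:C^{\rm ev}\to C^{\rm odd})\bigr|.$$
Let $C[-n]$ denote $C$ with all degrees raised by $n$. The number $\tau(C)$ is independent of $\kappa$, and
$$\tau(C[-n])=(-1)^n\tau(C).\tag{1}$$
Both standard facts follow from the identity
$$(d+\kappa_1)(d+\kappa)=1+(\kappa_1-\kappa)d+\kappa_1\kappa$$
for two contractions $\kappa,\kappa_1$. The middle term on the right preserves degree and has square zero, and the last term lowers degree. So the product has determinant $1$ on both $C^{\rm ev}$ and $C^{\rm odd}$.

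For a general complex with an inner product on its cohomology, put $\tau(C)=-\tau(\operatorname{cone}i)$. Here $i:H^*(C)\to C$ is a linear choice of representing cocycles, and $(\operatorname{cone}i)^j=H^j(C)\oplus C^{j-1}$. By (1), this agrees with the first definition when $C$ is acyclic. We never compute with the non-acyclic case.

### 2.2. Models

Let $\Gamma\subset G$ be finite. A *simple structure* on a $\Gamma$-space is a class, up to simple $\Gamma$-homotopy equivalence, of $\Gamma$-homotopy equivalences from finite $\Gamma$-CW-complexes to that space. We call its representatives *models*.

The preferred simple structure on $X$ is defined as follows ([L1, 4.27–4.36 and §7]; see also [I]).

- An orbit $G/H$ carries the simple structure of a compact smooth $\Gamma$-manifold, given by a smooth equivariant triangulation.
- Write the $n$-skeleton as $X_n=X_{n-1}\cup_q(O\times D^n)$, where $O=\coprod_{n_E=n}G/H_E$. Choose models $k:K\to O$ and $f:Y\to X_{n-1}$, and a cellular $\Gamma$-map $p:K\times S^{n-1}\to Y$ with $f\circ p=q\circ(k\times\mathrm{id})$. The simple structure on $X_n$ is, by definition, represented by the induced map
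$$Z=Y\cup_p(K\times D^n)\longrightarrow X_n.\tag{2}$$

Such choices exist. Since $f$ is a $\Gamma$-homotopy equivalence, cellular approximation gives a map $p$ satisfying the equation up to $\Gamma$-homotopy. Replace $Y$ by the mapping cylinder of $p$, which collapses to $Y$, and extend $f$ by the homotopy. The inclusion of the free end of the cylinder then satisfies the equation exactly.

### 2.3. The invariant

For a model $Z\to X$, let $C(Z)$ be the cellular cochain complex with coefficients in the pullback of $\mathcal F$. It is the orthogonal sum of one stalk for each cell, and $\Gamma$ acts on it unitarily.

For an irreducible representation $\pi$ of $\Gamma$, let $C(Z)_\pi$ be the $\pi$-isotypic subcomplex. Its cohomology is $H^*(X,\mathcal F)_\pi$. Suppressing the coefficients, put $\tau_\pi(X)=\tau(C(Z)_\pi)$. This number does not depend on the model. Bunke's torsion is given by
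$$\rho(X,\mathcal F)(g)=\sum_\pi\tau_\pi(X)\,\frac{\operatorname{tr}\pi(g)}{\dim\pi},\qquad g\in\Gamma.\tag{3}$$
As $\Gamma$ varies, these functions fit together to a conjugation-invariant function on $FG$ [B1, §3].

## 3. The proof

**Lemma 1.** *Let $C=C'\oplus C''$ be a complex whose underlying graded space is an orthogonal sum, with differential*
$$d=\begin{pmatrix}d'&0\\ b&d''\end{pmatrix}.$$
*If $(C',d')$ and $(C'',d'')$ are acyclic, then $C$ is acyclic and $\tau(C)=\tau(C')+\tau(C'')$.*

*Proof.* Choose contractions $\kappa'$ and $\kappa''$, and put
$$\kappa=\begin{pmatrix}\kappa'&0\\ -\kappa''b\kappa'&\kappa''\end{pmatrix}.$$
The diagonal entries of $d\kappa+\kappa d$ are $1$. Its lower left entry is
$$(1-d''\kappa'')b\kappa'+\kappa''b(1-\kappa'd')=\kappa''(d''b+bd')\kappa',$$
which vanishes because $d^2=0$. So $\kappa$ is a contraction. The map $d+\kappa$ is block triangular with diagonal blocks $d'+\kappa'$ and $d''+\kappa''$. Take determinants. ∎

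**Proposition 2.** *Let $\Gamma\subset G$ be finite, and let $\pi$ be an irreducible representation of $\Gamma$ that occurs in none of the spaces $H^*(G/H_E,\mathcal F_E)$. Then $\pi$ does not occur in $H^*(X,\mathcal F)$, and*
$$\tau_\pi(X)=\sum_E(-1)^{n_E}\,\tau_\pi(G/H_E).$$

*Proof.* We prove both assertions for $X_n$ by induction, starting from $X_{-1}=\emptyset$. Use the model (2), with $K$ a disjoint union of models of the orbits.

The cells of $Z$ outside the subcomplex $Y$ are the products $\sigma\times\operatorname{int}D^n$, where $\sigma$ is a cell of $K$. Modulo $Y$, the boundary of $\sigma\times D^n$ is $\partial\sigma\times D^n$. Parallel transport along the radii of $D^n$ identifies the coefficients on $K\times D^n$ with those on $K\times\{0\}$, unitarily and $\Gamma$-equivariantly. Hence there is an orthogonal $\Gamma$-invariant splitting
$$C(Z)=C(Y)\oplus C(K)[-n],\qquad d_Z=\begin{pmatrix}d_Y&0\\ b&d_K\end{pmatrix}.$$

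Take $\pi$-isotypic parts. The complex $C(Y)_\pi$ is acyclic by induction, and $C(K)_\pi$ is acyclic by hypothesis. By Lemma 1 and (1), $C(Z)_\pi$ is acyclic and
$$\tau_\pi(X_n)=\tau_\pi(X_{n-1})+(-1)^n\sum_{n_E=n}\tau_\pi(G/H_E).\qquad∎$$

**Proof of the Theorem.** Choose any invariant inner products on cohomology, and put
$$u=\rho(X,\mathcal F)-\sum_E(-1)^{n_E}\rho(G/H_E,\mathcal F_E).$$
We must show that $u$ is the pullback of a class function on $\pi_0(G)$.

The group $G^0$ acts trivially on each $H^*(G/H_E,\mathcal F_E)$. Indeed, a path from $1$ to $g$ gives a homotopy, compatible with the coefficients, from the identity to the action of $g$.

Let $\Gamma\subset G$ be finite. Proposition 2 therefore applies to every irreducible $\pi$ that is nontrivial on $\Gamma\cap G^0$. By (3), $u|_\Gamma$ is a linear combination of characters of $\Gamma/(\Gamma\cap G^0)$. Two commuting elements of finite order generate a finite group, so
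$$u(g)=u(h)\quad\text{if $g,h\in FG$ commute and lie in the same component of $G$.}\tag{4}$$
If $G$ is connected, take $h=1$ and we are done. In general the following lemma finishes the proof. ∎

**Lemma 3.** *A conjugation-invariant function $u$ on $FG$ satisfying (4) is the pullback of a class function on $\pi_0(G)$.*

This follows from the conjugacy theorem for Cartan subgroups [BtD, IV.4]. Here is a direct proof, using the usual slice for the conjugation action.

*Proof.* For $x\in G$, the closure $\overline{\langle x\rangle}$ is the product of a torus and a finite abelian group. Its elements of finite order are dense, so one of them, say $x'$, lies in $xG^0$.

If $x$ and $y$ commute and lie in the same component, then so do any choices of $x'$ and $y'$, and $u(x')=u(y')$. In particular, $v(x):=u(x')$ is well defined. The function $v$ extends $u$, is conjugation invariant, and satisfies (4) for all elements of $G$.

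Fix $x\in G$. For $a\in\mathfrak g$ and $b\in\ker(1-\operatorname{Ad}_x)$, put $\Phi(a,b)=e^ae^bxe^{-a}$. Since $e^bx$ commutes with $x$,
$$v(\Phi(a,b))=v(e^bx)=v(x).$$
The derivative of $\Phi(a,b)x^{-1}$ at $(0,0)$ is $(a,b)\mapsto(1-\operatorname{Ad}_x)a+b$. It is surjective because $\operatorname{Ad}_x$ is orthogonal for an invariant inner product on $\mathfrak g$. So the image of $\Phi$ contains a neighbourhood of $x$. Thus $v$ is locally constant and descends to a class function on $\pi_0(G)$. ∎

## 4. Two complements

Neither of the following is needed for the theorem.

**Flat bundles.** One may also take as coefficients a flat Hermitian bundle on which $G$ acts preserving the metric and the flat structure. Then $G^0$ can act nontrivially on cohomology, as for a nontrivial representation over a point. In that case $\hat\rho$ can depend on the chosen inner product.

Proposition 2 holds unchanged for such bundles. So does the proof of the theorem, provided $G^0$ acts trivially on each $H^*(G/H_E,\mathcal F_E)$. This is the property used in [B1] to define the right-hand side.

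**Abelian orbits.** To apply the cell formula, Bunke shows that only the one-dimensional orbits of a Cartan subgroup contribute [B1, Lemma 5.1]. He uses Poincaré torsion in even dimensions and the equivariant Cheeger–Müller theorem in odd dimensions. Lemma 1 replaces both.

**Proposition 4.** *Let $T$ be a compact abelian Lie group, $S$ a closed subgroup, and $\mathcal F$ a $T$-equivariant locally constant sheaf of finite-dimensional Hilbert spaces on $T/S$. If $m=\dim T/S\ne1$, then $\hat\rho(T/S,\mathcal F)=0$.*

*Proof.* Let $\Gamma\subset T$ be finite, and let $\pi$ be a character of $\Gamma$ that is nontrivial on $\Gamma\cap T^0$. By (3) and Lemma 3, it suffices to show that $\tau_\pi(T/S)=0$.

The map $r:T/S\to T/S\Gamma$ is a finite covering of a disjoint union of $m$-tori. Lift their product cell structures to $T/S$. This gives a model, since it has a smooth equivariant triangulation as a subdivision. Its $\pi$-isotypic complex is acyclic, and it is the cochain complex of $T/S\Gamma$ with coefficients in $(r_*\mathcal F)_\pi$.

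On each torus this unitary local system splits orthogonally into systems of rank one. A summand with holonomies $z_1,\dots,z_m$ has cochain complex
$$\bigotimes_{j=1}^m\bigl(\mathbb C\xrightarrow{\,z_j-1\,}\mathbb C\bigr).$$
Acyclicity forces some $z_j\neq1$. So there are no summands if $m=0$. If $m\ge2$, each summand has the form $A\otimes(\mathbb C\to\mathbb C)$ with $A$ acyclic. By Lemma 1 and (1), its torsion is $\tau(A)+\tau(A[-1])=0$. ∎
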